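\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{esint}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

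\title[A short proof of the density of bounded Sobolev maps]{A short proof of the density theorem for bounded Sobolev maps into complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(N^n\) be a complete Riemannian manifold and let \(1 \le p \le m\).
Bousquet, Ponce and Van Schaftingen have shown that bounded maps are strongly dense in \(W^{1,p}(Q^m; N^n)\) exactly when \(p\) is not an integer or \(N^n\) has the trimming property of dimension \(p\).
We give a short and self-contained proof of this result.
It rests on a smooth truncation of one map around another, which converts an equi-integrable approximation into a strong one.
Neither opening nor adaptive smoothing is needed.
\end{abstract}

\maketitle

\section{Introduction}

To approximate a vector-valued Sobolev map on the cube \(Q^m = (-1,1)^m\) by bounded ones, it is enough to retract its values onto large balls.
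Such retractions are usually unavailable when the values are constrained to a manifold.
We show in this note that truncation remains an efficient tool in that setting, provided that one truncates around a \emph{map} instead of a point.

Throughout, \(N^n\) is a smooth submanifold of \(\R^\nu\), without boundary, which is closed as a subset.
Every complete Riemannian manifold is isometric to one of this kind \cite{Nash,Mueller}.
We write \(W^{1,p}(Q^m; N^n)\) for the set of maps in \(W^{1,p}(Q^m; \R^\nu)\) whose values lie almost everywhere in \(N^n\), with the distance induced by the \(W^{1,p}\) norm.
All these maps are bounded if \(p > m\).
For \(p \le m\), the approximation problem was solved by Bousquet, Ponce and Van Schaftingen \cite{BPVS} in the two theorems below.
The first one involves no assumption on the target.

\begin{theorem}\label{theoremNonInteger}
If \(1 \le p \le m\) and \(p\) is not an integer, then every map in \(W^{1,p}(Q^m; N^n)\) is a strong limit of maps in \((W^{1,p} \cap L^\infty)(Q^m; N^n)\).
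\end{theorem}

For integer exponents, a thin end of \(N^n\) may prevent the approximation \cite[Section~4]{BPVS}.
The relevant condition, introduced in \cite{BPVS}, reads as follows.

\begin{definition}\label{definitionTrimming}
Let \(p \in \N_* = \{1, 2, \dotsc\}\).
One says that \(N^n\) has the \emph{trimming property of dimension \(p\)} if, for some constant \(C > 0\), the following holds: whenever the trace \(f\) of a map \(u \in W^{1,p}(Q^p; N^n)\) belongs to \(C^\infty(\partial Q^p; N^n)\), one can find \(v \in C^\infty(\overline{Q^p}; N^n)\) with
\[
v = f \ \text{on \(\partial Q^p\)}
\qquad\text{and}\qquad
\norm{Dv}_{L^p(Q^p)} \le C \norm{Du}_{L^p(Q^p)}.
\]
\end{definition}

As usual, a map on \(\partial Q^p\) is called smooth when it is the restriction of a smooth map from \(\R^p\) to \(\R^\nu\).

\begin{theorem}\label{theoremInteger}
Let \(p \in \{1, \dotsc, m\}\).
The trimming property of dimension \(p\) is necessary and sufficient for every map in \(W^{1,p}(Q^m; N^n)\) to be a strong limit of maps in \((W^{1,p} \cap L^\infty)(Q^m; N^n)\).
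\end{theorem}

The proof in \cite{BPVS}, which is the only one we know of, follows Bethuel's method of good and bad cubes \cite{Bethuel,HangLin}.
The map is opened around a skeleton of the bad cubes, mollified at a variable scale, projected on \(N^n\), trimmed if \(p\) is an integer, and extended homogeneously inside the bad cubes.
Much of the work goes into keeping the mollified map close to \(N^n\), notably in the transition between the two kinds of cubes.

Our argument has no such transition.
We use a single smooth map \(F\) with values in \(N^n\) and bounded derivative such that, for \(y, z \in N^n\), the point \(F(y,z)\) stays within a bounded distance from \(z\), and equals \(y\) when \(y\) is close to \(z\).
If \(v\) is a bounded map, then \(F(u,v)\) is bounded, and it coincides with \(u\) wherever \(v\) is close to \(u\).
Hence \emph{\(Dv\) need not be close to \(Du\)}: it suffices that the set where \(v\) is far from \(u\) be small and carry little energy.
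We take \(v = u \circ P\), where \(P\) retracts a fine cubication onto its skeleton of dimension \(\floor{p}\), and we obtain this smallness by averaging over translations of the cubication.
When \(p\) is not an integer, \(v\) is bounded by the Morrey--Sobolev embedding, and Theorem~\ref{theoremNonInteger} follows.
When \(p\) is an integer, it remains to approximate \(u\) on \(p\)-dimensional faces.
This is done with the trimming property and the same map \(F\), which also gives the necessity part of Theorem~\ref{theoremInteger}.

Several of these ingredients have a history.
Retractions onto generic skeletons go back to Federer and Fleming \cite{FedererFleming}, and were used for Sobolev maps in \cite{White,Bethuel,HangLin}; our treatment of generic restrictions is Fuglede's \cite{Fuglede}.
Brezis and Mironescu \cite{BrezisMironescu} have approximated maps in \(W^{s,p}\), for \(s < 1\), by the very maps \(u \circ P\), with an average over translations.
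In \(W^{1,p}\) these maps need not converge strongly, since their derivatives have rank at most \(\floor{p}\).
Truncation around a constant is how good cubes are handled in \cite{Bethuel}, and a trace of that method survives here in the two cases of Lemma~\ref{lemmaDefect}.
Truncating the difference of two functions is a familiar device for elliptic equations \cite{BoccardoMurat}.
Finally, for compact targets, Hang \cite{Hang} (for \(p = 1\)) and Van Schaftingen \cite{VanSchaftingen} have proved that equi-integrable limits of smooth maps are strong limits of smooth maps.
This is the closest result to our Proposition~\ref{propositionCriterion}.
In \cite{VanSchaftingen} it is deduced from known criteria for strong approximability.
We go in the opposite direction: we prove a principle of this type directly, and derive the density theorems from it.

The note is arranged as follows.
Section~\ref{sectionTruncation} contains the construction of \(F\).
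Section~\ref{sectionTools} deals with the retraction \(P\) and with restrictions to generic cubes.
Section~\ref{sectionTrimming} concerns the trimming property, and the proofs are completed in Section~\ref{sectionProofs}.
We use no result from \cite{BPVS}.
Besides the tubular neighborhood theorem, we rely only on textbook facts about Sobolev functions \cite{EvansGariepy}: mollification, traces, absolute continuity on lines, and the Poincar\'e and Morrey--Sobolev inequalities.

We write \(Q^m_r = (-r,r)^m\).
The letters \(\sigma\) and \(\tau\) denote closed cubes in \(\R^m\), of any dimension, with edges parallel to the axes.
Integrals over a cube refer to the Hausdorff measure of its dimension, and Sobolev spaces to its relative interior.
Unless otherwise stated, the constants \(C\) depend only on \(m\), \(p\) and \(N^n\).

\section{Truncation in a complete manifold}
\label{sectionTruncation}

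\subsection{The truncation map}

The nearest point projection \(\Pi\) onto \(N^n\) is defined and smooth on some open set \(O \supset N^n\).
Its derivative at a point of \(N^n\) is an orthogonal projection, so after shrinking \(O\) we may suppose that \(D\Pi\) is bounded on \(O\).
The width of \(O\) may tend to zero at infinity, and the level of truncation is chosen accordingly.

\begin{proposition}\label{propositionTruncation}
There exist a continuous function \(\delta : \R^\nu \to [0,\infty)\), positive on \(N^n\), and a map \(F \in C^\infty(\R^\nu \times O; N^n)\) with bounded derivative such that, for every \(y \in \R^\nu\) and \(z \in N^n\),
\begin{enumerate}[\upshape(i)]
\item \(\abs{F(y,z) - z} \le C\),
\item if \(\abs{y - z} \le \max\{\delta(y), \delta(z)\}\), then \(y \in O\) and \(F(y,z) = \Pi(y)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Take a locally finite partition of unity \((\chi_k)_{k \in \N}\) on \(O\) with \(\chi_k \in C_c^\infty(O)\), and numbers \(\varepsilon_k > 0\) with \(\sum_k \varepsilon_k \norm{\chi_k}_{C^1} \le \frac13\).
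The function \(\rho = \sum_k \varepsilon_k \chi_k\) is bounded and \(\frac13\)-Lipschitz on \(\R^\nu\), smooth and positive on \(O\), and zero elsewhere.
For \(z \in O\), it is positive on the closed ball of center \(z\) and radius \(2\rho(z)\), so this ball lies in \(O\).

Fix \(T \in C_c^\infty(\R^\nu; \R^\nu)\) such that \(\abs{T} \le 2\) and \(T(\xi) = \xi\) for \(\abs{\xi} \le 1\).
We set \(\delta = \rho/2\) and
\[
F(y,z) = \Pi\Bigl(z + \rho(z)\, T\Bigl(\frac{y - z}{\rho(z)}\Bigr)\Bigr).
\]
With \(\xi = (y - z)/\rho(z)\), the differential of the argument of \(\Pi\) is
\[
\mathrm{d}z + DT(\xi)[\mathrm{d}y - \mathrm{d}z] + \bigl(T(\xi) - DT(\xi)[\xi]\bigr) \dif\rho .
\]
It is bounded because \(T\) has compact support, and therefore \(DF\) is bounded.
Assertion~(i) follows from the mean value inequality for \(\Pi\) on the ball above.
Under the assumption of (ii) we have \(\abs{y - z} \le \rho(z)\): this is clear if \(\abs{y - z} \le \delta(z)\), while \(\abs{y - z} \le \delta(y)\) implies \(\rho(z) \ge \rho(y) - \abs{y - z} \ge \abs{y - z}\).
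The argument of \(\Pi\) is then equal to \(y\).
\end{proof}

The function \(\delta\) and the map \(F\) are fixed from now on.

\begin{lemma}\label{lemmaComposition}
Let \(u \in W^{1,p}(\sigma; \R^\nu)\) and \(v \in W^{1,p}(\sigma; N^n)\).
The map \(w = F(u,v)\) belongs to \(W^{1,p}(\sigma; N^n)\), depends continuously on \((u,v)\), has trace \(F(u|_{\partial\sigma}, v|_{\partial\sigma})\), is bounded whenever \(v\) is bounded, and satisfies
\begin{equation}\label{eqPointwise}
\abs{Dw} \le C \bigl(\abs{Du} + \abs{Dv}\bigr).
\end{equation}
If \(u\) also takes its values in \(N^n\), then \(w = u\) outside the set \(E\) where \(\abs{u - v} > \max\{\delta(u), \delta(v)\}\), and
\begin{equation}\label{eqError}
\int_\sigma \abs{Dw - Du}^p \le C \int_E \bigl(\abs{Du}^p + \abs{Dv}^p\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have \(\abs{w - v} \le C\), so \(w \in L^p\), and \(w\) is bounded if \(v\) is.
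On almost every segment crossing \(\sigma\) parallel to an edge, \((u,v)\) is an absolutely continuous curve in the closed set \(\R^\nu \times N^n\), with endpoints given by the traces.
The chain rule on these segments shows that \(w \in W^{1,p}\), that it has the stated trace, and that \(Dw = DF(u,v)[Du, Dv]\).
This gives \eqref{eqPointwise}.
If \((u_j, v_j) \to (u,v)\) in \(W^{1,p}\), then \(F(u_j,v_j) - v_j\) and \(DF(u_j,v_j)\) are uniformly bounded and converge in measure, and the continuity follows by dominated convergence.
Finally, if \(u\) is \(N^n\)-valued, then \(w = \Pi(u) = u\) outside \(E\).
Thus \(Dw = Du\) almost everywhere outside \(E\), and \eqref{eqPointwise} implies \eqref{eqError}.
\end{proof}

\subsection{A criterion for strong approximation}

Let \(\cB\) denote the closure of \((W^{1,p} \cap L^\infty)(Q^m; N^n)\) in \(W^{1,p}(Q^m; N^n)\).

\begin{proposition}\label{propositionCriterion}
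A map \(u \in W^{1,p}(Q^m; N^n)\) belongs to \(\cB\) as soon as there is a sequence \((v_j)_{j \in \N}\) in \(\cB\) such that
\begin{equation}\label{eqCriterion}
\lim_{j \to \infty} \int_{\{\abs{v_j - u} > \delta(u)\}} \bigl(1 + \abs{Dv_j}^p\bigr) = 0.
\end{equation}
\end{proposition}

\begin{proof}
The operation \(v \mapsto F(u,v)\) is continuous and preserves boundedness, so \(w_j = F(u,v_j)\) belongs to \(\cB\).
The measure of the set \(\{\abs{v_j - u} > \delta(u)\}\) tends to zero, and \eqref{eqError} yields \(Dw_j \to Du\) in \(L^p\).
For large \(j\), the map \(w_j - u\) vanishes on at least half of \(Q^m\).
By the Poincar\'e inequality, \(w_j \to u\) in \(W^{1,p}\).
\end{proof}

\begin{remark}
Condition \eqref{eqCriterion} holds when \(v_j \to u\) in measure and \((\abs{Dv_j}^p)_{j \in \N}\) is equi-integrable.
If moreover \(v_j \in C^\infty(\overline{Q^m}; N^n)\), then \(F(u,v_j)\) is the limit of the smooth \(N^n\)-valued maps \(F(u_i,v_j)\), where \((u_i)_{i \in \N}\) is any sequence in \(C^\infty(\overline{Q^m}; \R^\nu)\) converging to \(u\).
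This recovers, on the cube, the result of \cite{Hang,VanSchaftingen} quoted in the introduction.
\end{remark}

\section{Tools on cubications}
\label{sectionTools}

\subsection{Retraction onto a skeleton}

Let \(1 \le p \le m\) and \(\ell = \floor{p}\).
We consider the cubication of \(\R^m\) by the cubes \(2k + \overline{Q^m}\), with \(k \in \Z^m\), and we denote by \(S^\ell\) the union of their \(\ell\)-dimensional faces.
The classical iterated radial projection onto \(S^\ell\) has a closed formula, from which the estimate we need can be read off.

\begin{proposition}\label{propositionRetraction}
There exists \(P \in W^{1,p}_{\mathrm{loc}}(\R^m; \R^m)\) such that \(P - \Id\) is \(2\Z^m\)-periodic and, for every cube \(\sigma\) of the cubication, \(P\) maps almost every point of \(\sigma\) into \(\sigma \cap S^\ell\) and
\begin{equation}\label{eqRetraction}
\int_\sigma (g \circ P)\bigl(1 + \abs{DP}^p\bigr) \le C \int_{\sigma \cap S^\ell} g \dif\cH^\ell
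\end{equation}
for every Borel function \(g \ge 0\).
\end{proposition}

\begin{proof}
If \(\ell = m\), take \(P = \Id\).
Otherwise, for \(x \in \overline{Q^m}\), let \(r(x)\) be the \((\ell+1)\)-th term of the list \(\abs{x_1}, \dotsc, \abs{x_m}\) arranged in nondecreasing order.
When \(r(x) > 0\), set
\[
P_i(x) = \frac{x_i}{\max\{\abs{x_i}, r(x)\}} \qquad \text{for \(i \in \{1, \dotsc, m\}\).}
\]
If \(x_i = \pm 1\), then \(P_i(x) = x_i\), and the other components do not depend on this sign.
Hence \(P - \Id\) extends periodically to a bounded map which is locally Lipschitz outside a locally finite union of affine subspaces of codimension \(\ell + 1 \ge 2\).
Almost every line parallel to an axis avoids these subspaces.
The fact that \(P \in W^{1,p}_{\mathrm{loc}}\) will thus follow from \eqref{eqRetraction} with \(g = 1\).

The map \(P\) commutes with permutations and sign changes of the coordinates.
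Up to a null set, \(Q^m\) is covered by the images under these symmetries of the set
\[
A = \bigl\{(x',t,x'') \in Q^\ell \times (0,1) \times Q^{m-\ell-1} : \abs{x'_i} < t < x''_j \text{ for all \(i\) and \(j\)}\bigr\},
\]
where \(x''\) is omitted if \(\ell = m - 1\).
On \(A\) we have \(P(x) = (x'/t, 1, \dotsc, 1)\), whence \(1 + \abs{DP}^p \le C t^{-p}\).
The substitution \(x' = t\xi\) gives
\[
\int_A (g \circ P)\bigl(1 + \abs{DP}^p\bigr)
\le C \int_0^1 t^{\ell - p} \dif t \int_{Q^\ell} g(\xi, 1, \dotsc, 1) \dif\xi ,
\]
and the integral in \(t\) is finite since \(p < \ell + 1\).
\end{proof}

\subsection{Generic cubes}
\label{sectionGeneric}

Let \(u \in W^{1,p}(Q^m; N^n)\).
By repeated reflections, we regard \(u\) as a periodic map in \(W^{1,p}_{\mathrm{loc}}(\R^m; N^n)\), with period cell \(Q^m_2\).
We fix periodic Borel representatives of \(u\) and \(Du\), with \(u(x) \in N^n\) for every \(x\).
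Mollification provides periodic maps \(u_i \in C^\infty(\R^m; \R^\nu)\) such that
\[
\sum_{i \in \N} \int_{Q^m_2} \gamma_i < \infty,
\qquad\text{where } \gamma_i = \abs{u_i - u}^p + \abs{Du_i - Du}^p .
\]
We call a cube \(\tau \subset \R^m\) \emph{generic} if \(\int_{\tau'} \gamma_i \to 0\) for each face \(\tau'\) of \(\tau\), of any dimension.
Here and in the next lemma, \(\tau\) counts as one of its own faces.

\begin{lemma}\label{lemmaGeneric}
For every cube \(\tau\), the cube \(h + \tau\) is generic for almost every \(h \in \R^m\).
If \(\tau\) is generic, then
\begin{enumerate}[\upshape(i)]
\item \(u|_\tau\) belongs to \(W^{1,p}(\tau; N^n)\), has trace \(u|_{\partial\tau}\), and \(\abs{D(u|_\tau)} \le \abs{Du}\),
\item on each face of dimension less than \(p\), the sequence \((u_i)_{i \in \N}\) converges uniformly to a continuous \(N^n\)-valued map which equals \(u\) almost everywhere on that face.
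\end{enumerate}
\end{lemma}

\begin{proof}
By Tonelli's theorem and periodicity, \(h \mapsto \sum_i \int_{h + \tau'} \gamma_i\) is summable on \(Q^m_2\) for each face \(\tau'\), hence finite almost everywhere.
On each face of a generic cube, \((u_i)_{i \in \N}\) converges in \(W^{1,p}\) to the restriction of \(u\), whose derivative is thus the tangential part of \(Du\).
Assertion~(i) then follows from the continuity of the trace, and (ii) from the Morrey--Sobolev embedding and the closedness of \(N^n\).
\end{proof}

\section{Trimming property}
\label{sectionTrimming}

In this section, \(p \in \{1, \dotsc, m\}\).

\subsection{Approximation on cubes of dimension \texorpdfstring{\(p\)}{p}}

Let \(u\) be as in Section~\ref{sectionGeneric}.
For a generic \(p\)-dimensional cube \(\tau\), we measure the cost of making \(u\) bounded on \(\tau\), without changing its trace, by
\[
d(\tau) = \inf\Bigl\{\int_\tau \abs{D\phi}^p : \phi \in W^{1,p}_0(\tau; \R^\nu) \text{ and } u + \phi \in L^\infty(\tau; N^n)\Bigr\}.
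\]
Since the maps \(\phi\) can be juxtaposed, \(d\) is subadditive under subdivisions of \(\tau\) into finitely many generic cubes.

\begin{proposition}\label{propositionDefect}
Assume that \(N^n\) has the trimming property of dimension \(p\), and let \(\tau\) be a \(p\)-dimensional cube.
Then \(d(h + \tau) = 0\) for almost every \(h \in \R^m\).
\end{proposition}

We prove this by a fine subdivision, applying on each small cube one of the two estimates below.

\begin{lemma}\label{lemmaDefect}
Let \(\tau\) be a generic \(p\)-dimensional cube.
\begin{enumerate}[\upshape(i)]
\item If \(b \in N^n\) and \(\norm{u - b}_{L^\infty(\partial\tau)} \le \delta(b)\), then
\[
d(\tau) \le C \int_{\tau \cap \{\abs{u - b} > \delta(b)\}} \abs{Du}^p .
\]
\item If \(N^n\) has the trimming property of dimension \(p\), then
\[
d(\tau) \le C \int_\tau \abs{Du}^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemmaDefect}]
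In case (i), the map \(F(u,b)\) is bounded and has the same trace as \(u\), and the estimate follows from \eqref{eqError}.

In case (ii), we may suppose that \(\int_\tau \abs{Du}^p > 0\), for otherwise \(u|_\tau\) is constant.
We use \(F\) once to make the trace smooth, and once more to restore it.
By Lemma~\ref{lemmaGeneric}, the trace \(g\) of \(u|_\tau\) is continuous and \(u_i \to g\) uniformly on \(\partial\tau\).
We can thus fix \(i\) such that
\[
\abs{u_i - g} \le \tfrac12 \delta(g) \ \text{on \(\partial\tau\)}
\qquad\text{and}\qquad
\norm{Du_i}_{L^p(\tau)} \le 2 \norm{Du}_{L^p(\tau)} .
\]
The map \(F(u_i,u) \in W^{1,p}(\tau; N^n)\) then has the smooth trace \(\Pi \circ u_i|_{\partial\tau}\).
By scale invariance, the trimming property holds on \(\tau\) with the same constant as on \(Q^p\).
Together with \eqref{eqPointwise}, it provides \(v \in C^\infty(\tau; N^n)\) such that \(v = \Pi \circ u_i\) on \(\partial\tau\) and \(\norm{Dv}_{L^p(\tau)} \le C \norm{Du}_{L^p(\tau)}\).
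Since \(\Pi\) is the nearest point projection, we have \(\abs{v - g} \le 2\abs{u_i - g} \le \delta(g)\) on \(\partial\tau\).
Hence \(F(u,v)\) is a bounded map with trace \(g\), and we conclude again by \eqref{eqError}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propositionDefect}]
For \(k \in \N_*\), \(x \in \R^m\) and \(y \in \tau\), set
\begin{align*}
s_k(x,y) &= \abs{u(x + y/k) - u(x)} + \norm{u(x + \cdot/k) - u(x)}_{L^\infty(\partial\tau)},\\
e_k(x) &= \int_{\{y \in \tau \,:\, s_k(x,y) > \delta(u(x))\}} \abs{Du(x + y/k)}^p \dif y .
\end{align*}
Whenever \(x + \tau/k\) is generic, we have
\begin{equation}\label{eqSmallCube}
d(x + \tau/k) \le C k^{-p} e_k(x).
\end{equation}
Indeed, if the second term in \(s_k\) is at most \(\delta(u(x))\), this follows from Lemma~\ref{lemmaDefect}\,(i) with \(b = u(x)\).
If not, the integral defining \(e_k(x)\) extends over the whole of \(\tau\), and we apply Lemma~\ref{lemmaDefect}\,(ii).

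We next show that \(e_k \to 0\) in \(L^1(Q^m_2)\).
For almost every \(x\), the Morrey--Sobolev inequality on the \((p-1)\)-dimensional faces of \(\tau\) gives
\begin{multline*}
\norm{u(x + \cdot/k) - u(x)}_{L^\infty(\partial\tau)}^p \\
\le C_\tau \int_{\partial\tau} \bigl(\abs{u(x + y/k) - u(x)}^p + k^{-p} \abs{Du(x + y/k)}^p\bigr) \dif\cH^{p-1}(y),
\end{multline*}
with \(C_\tau\) independent of \(x\) and \(k\).
Integrating in \(x\) and using the continuity of translations in \(L^p\), we find that \(s_k \to 0\) in \(L^p(Q^m_2 \times \tau)\).
As \(\delta \circ u\) is positive, the measure of the subset of \(Q^m_2 \times \tau\) where \(s_k(x,y) > \delta(u(x))\) tends to zero.
The functions \((x,y) \mapsto \abs{Du(x + y/k)}^p\) converge in \(L^1(Q^m_2 \times \tau)\), so they are equi-integrable.
Therefore \(\int_{Q^m_2} e_k \to 0\).

Now subdivide \(\tau\) into \(k^p\) cubes \(c_{k,j} + \tau/k\).
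By subadditivity and \eqref{eqSmallCube}, for almost every \(h\) and every \(k\),
\[
d(h + \tau) \le \frac{C}{k^p} \sum_{j=1}^{k^p} e_k(h + c_{k,j}).
\]
Since \(e_k\) is periodic, the integral of the right-hand side over a period cell equals \(C \int_{Q^m_2} e_k\).
Along a subsequence, the right-hand side thus tends to zero for almost every \(h\).
\end{proof}

\subsection{Necessity of the trimming property}

\begin{proposition}\label{propositionNecessity}
If \(\cB = W^{1,p}(Q^m; N^n)\), then \(N^n\) has the trimming property of dimension \(p\).
\end{proposition}

The reduction to dimension \(p\) and the choice of a good radius are as in \cite[Section~6]{BPVS}.
The boundary values are then corrected by one application of \(F\).

\begin{proof}
Bounded maps are also dense in \(W^{1,p}(Q^p; N^n)\).
To see this when \(p < m\), view a map on \(Q^p\) as a map on \(Q^p \times Q^{m-p}\), approximate it there, and restrict each approximation to a slice \(Q^p \times \{x''\}\) selected by Fubini's theorem.
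By dilation, the same density holds on \(Q^p_3\).

Let \(u \in W^{1,p}(Q^p; N^n)\) have a smooth trace \(f\).
We may suppose that \(M = \norm{Du}_{L^p(Q^p)}\) is positive.
Extend \(u\) to \(Q^p_3 \setminus Q^p\) by the Lipschitz map \(x \mapsto f(x/\abs{x}_\infty)\), where \(\abs{x}_\infty = \max_i \abs{x_i}\).
The extended map is a limit of bounded maps \(w \in W^{1,p}(Q^p_3; N^n)\), which we regularize following Schoen and Uhlenbeck \cite{SchoenUhlenbeck}.
If \(w\) has values in a compact set \(K \subset N^n\) and \(\varphi_\varepsilon\) is a standard mollifier, the Poincar\'e inequality in dimension \(p\) gives
\[
\dist\bigl((\varphi_\varepsilon * w)(x), K\bigr)^p
\le \fint_{B_\varepsilon(x)} \abs{(\varphi_\varepsilon * w)(x) - w}^p
\le C \int_{B_\varepsilon(x)} \abs{Dw}^p .
\]
The last integral tends to zero with \(\varepsilon\), uniformly for \(x \in \overline{Q^p_2}\).
For small \(\varepsilon\), the maps \(\varphi_\varepsilon * w\) thus send \(\overline{Q^p_2}\) into a fixed compact subset of \(O\), and \(\Pi \circ (\varphi_\varepsilon * w) \to w\) in \(W^{1,p}(Q^p_2)\).
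Consequently, there are maps \(w_j \in C^\infty(\overline{Q^p_2}; N^n)\) with \(\sum_j \norm{w_j - u}_{W^{1,p}(Q^p_2)}^p < \infty\).

By Fubini's theorem and the Morrey--Sobolev embedding, \(w_j \to u\) uniformly on \(\partial Q^p_r\) for almost every \(r \in (1,2)\).
Choose such an \(r\) with \(\norm{Du}_{L^p(Q^p_r)} < 2M\).
For \(j\) large enough, the smooth map \(\widetilde w(x) = w_j(rx)\) satisfies, by scale invariance,
\[
\norm{D\widetilde w}_{L^p(Q^p)} \le 2M
\qquad\text{and}\qquad
\abs{\widetilde w - f} \le \delta(f) \ \text{on \(\partial Q^p\).}
\]
On the other hand, let \(\widetilde f \in C^\infty(\R^p; \R^\nu)\) be an extension of \(f\).
Since \(u - \widetilde f \in W^{1,p}_0(Q^p; \R^\nu)\), we may add to \(\widetilde f\) an element of \(C_c^\infty(Q^p; \R^\nu)\) so as to have \(\norm{D\widetilde f}_{L^p(Q^p)} \le 2M\).
The map \(v = F(\widetilde f, \widetilde w)\) belongs to \(C^\infty(\overline{Q^p}; N^n)\), equals \(f\) on \(\partial Q^p\) by Proposition~\ref{propositionTruncation}\,(ii), and satisfies \(\norm{Dv}_{L^p(Q^p)} \le CM\) by \eqref{eqPointwise}.
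\end{proof}

\section{Proofs of Theorems~\ref{theoremNonInteger} and~\ref{theoremInteger}}
\label{sectionProofs}

The necessity part of Theorem~\ref{theoremInteger} is Proposition~\ref{propositionNecessity}.
We now let \(1 \le p \le m\), and we assume either that \(p\) is not an integer or that \(N^n\) has the trimming property of dimension \(p\).
Given \(u \in W^{1,p}(Q^m; N^n)\), extended as in Section~\ref{sectionGeneric}, we have to show that \(u \in \cB\).

Let \(\ell = \floor{p}\), let \(P\) be given by Proposition~\ref{propositionRetraction}, and write \(\Psi = P - \Id\).
For \(\eta > 0\) and \(a \in Q^m\), the retraction associated with the cubes \(\eta(a + 2k + \overline{Q^m})\), \(k \in \Z^m\), is
\[
P_{\eta,a}(x) = \eta\bigl(a + P(x/\eta - a)\bigr) = x + \eta\, \Psi(x/\eta - a).
\]
We apply Proposition~\ref{propositionCriterion} to the maps \(v_{\eta,a} = u \circ P_{\eta,a}\), defined on \(Q^m\).

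\medskip
\textit{These maps only involve the values of \(u\) on cubes of dimension \(\ell\), where \(u\) is either bounded or can be made so at an arbitrarily small cost.}

\begin{claim}\label{claimClosure}
For every \(\eta > 0\) and almost every \(a \in Q^m\), we have \(v_{\eta,a} \in \cB\) and \(Dv_{\eta,a} = (Du \circ P_{\eta,a})\, DP_{\eta,a}\).
\end{claim}

\begin{proof}[Proof of the claim]
Let \(\cT\) be the finite family of \(\ell\)-dimensional faces of those cubes \(\eta(a + 2k + \overline{Q^m})\) which meet \(Q^m\).
For almost every \(a\), each \(\tau \in \cT\) is generic by Lemma~\ref{lemmaGeneric} and, if \(p\) is an integer, satisfies \(d(\tau) = 0\) by Proposition~\ref{propositionDefect}.
Fix such an \(a\).
In this proof, constants may depend on \(\eta\).
By \eqref{eqRetraction}, for every Borel function \(g \ge 0\),
\begin{equation}\label{eqPullback}
\int_{Q^m} (g \circ P_{\eta,a})\bigl(1 + \abs{DP_{\eta,a}}^p\bigr) \le C \sum_{\tau \in \cT} \int_\tau g .
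\end{equation}
In particular, the preimage under \(P_{\eta,a}\) of an \(\cH^\ell\)-null set is negligible.
Taking \(g = \gamma_i\), we see that \(u_i \circ P_{\eta,a} \to v_{\eta,a}\) and
\[
D(u_i \circ P_{\eta,a}) = (Du_i \circ P_{\eta,a})\, DP_{\eta,a} \to (Du \circ P_{\eta,a})\, DP_{\eta,a}
\]
in \(L^p(Q^m)\).
Hence \(v_{\eta,a} \in W^{1,p}(Q^m; N^n)\), with the announced derivative.

If \(p\) is not an integer, then \(\ell < p\).
By Lemma~\ref{lemmaGeneric}\,(ii), \(u\) is essentially bounded on each \(\tau \in \cT\), and so \(v_{\eta,a}\) is bounded.

Suppose that \(p = \ell\).
Given \(\tau \in \cT\) and \(\phi \in W^{1,p}_0(\tau; \R^\nu)\), extended by zero to the other faces, we have \(\phi \circ P_{\eta,a} \in W^{1,p}(Q^m; \R^\nu)\) and
\begin{equation}\label{eqCorrection}
\norm{\phi \circ P_{\eta,a}}_{W^{1,p}(Q^m)} \le C \norm{D\phi}_{L^p(\tau)} .
\end{equation}
Indeed, if \(\phi\) is smooth and compactly supported in the relative interior of \(\tau\), it has a smooth extension to \(\R^m\) which is independent of the normal variables near \(\tau\) and vanishes near the other faces.
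Estimate \eqref{eqCorrection} then follows from the chain rule, \eqref{eqPullback} with \(g = \abs{\phi}^p + \abs{D\phi}^p\), and the Poincar\'e inequality.
The general case is obtained by density, the limit being identified by \eqref{eqPullback}.

Since \(d(\tau) = 0\), we can choose \(\phi_\tau \in W^{1,p}_0(\tau; \R^\nu)\) with \(u + \phi_\tau \in L^\infty(\tau; N^n)\) and \(\norm{D\phi_\tau}_{L^p(\tau)}\) as small as we wish.
The map
\[
\Bigl(u + \sum_{\tau \in \cT} \phi_\tau\Bigr) \circ P_{\eta,a}
\]
is bounded and \(N^n\)-valued, and by \eqref{eqCorrection} it is arbitrarily close to \(v_{\eta,a}\) in \(W^{1,p}\).
\end{proof}

\textit{After averaging over \(a\), the retraction acts on \(u\) as a superposition of small translations.}

\begin{claim}\label{claimAverage}
We have
\[
\lim_{\eta \to 0} \int_{Q^m} \biggl(\int_{\{\abs{v_{\eta,a} - u} > \delta(u)\}} \bigl(1 + \abs{Dv_{\eta,a}}^p\bigr)\biggr) \dif a = 0 .
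\]
\end{claim}

\begin{proof}[Proof of the claim]
For \(h \in \R^m\), let
\[
\omega(h) = \int_{\{x \in Q^m \,:\, \abs{u(x + h) - u(x)} > \delta(u(x))\}} \bigl(1 + \abs{Du(x + h)}^p\bigr) \dif x .
\]
The function \(\omega\) is bounded, since \(u\) is periodic.
As \(h \to 0\), we have \(u(\cdot + h) \to u\) in \(W^{1,p}(Q^m)\).
Since \(\delta \circ u\) is positive, the measure of the domain of integration tends to zero, and thus \(\omega(h) \to 0\).

Writing \(y = x/\eta - a\), we have \(v_{\eta,a}(x) = u(x + \eta\Psi(y))\) and, by Claim~\ref{claimClosure},
\[
1 + \abs{Dv_{\eta,a}(x)}^p \le \bigl(1 + \abs{Du(x + \eta\Psi(y))}^p\bigr)\bigl(1 + \abs{DP(y)}^p\bigr).
\]
For fixed \(x\), as \(a\) ranges over \(Q^m\), the point \(y\) ranges over a period cell of \(\Psi\) and \(DP\).
We may therefore replace the integration over \(a \in Q^m\) by an integration over \(y \in Q^m\).
By Tonelli's theorem, the double integral in the claim is at most
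\[
\int_{Q^m} \omega\bigl(\eta\Psi(y)\bigr)\bigl(1 + \abs{DP(y)}^p\bigr) \dif y ,
\]
which tends to zero by dominated convergence.
\end{proof}

Take any sequence of positive numbers \(\eta_j \to 0\).
By Claims~\ref{claimClosure} and~\ref{claimAverage}, there are points \(a_j \in Q^m\) such that the maps \(v_{\eta_j,a_j}\) belong to \(\cB\) and satisfy \eqref{eqCriterion}.
Proposition~\ref{propositionCriterion} gives \(u \in \cB\), and both theorems are proved.
\qed

\end{document}
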